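\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\s{\mathfrak{s}}
\def\t{\mathfrak{t}}
\def\z{\mathfrak{z}}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\def\su{\mathfrak{su}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\Int{{\rm Int}}
\def\tr{{\rm tr}}
\def\diag{{\rm diag}}

\title{Killing Vector Fields of Constant Length\\ and Foldings of Dynkin Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolf, Podest\`a and Xu classified the pseudo--riemannian normal homogeneous
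spaces $G/H$, $G$ simple, on which a nonzero elliptic element of $\g$ induces a
Killing vector field of constant length. Their proof rests on a splitting
theorem for the moment map and on Onishchik's classification of transitive
actions on flag manifolds. We give a short proof that uses neither.
Differentiating the length function twice shows that the Dynkin diagram of
$\h_\C$ is a folding of that of $\g_\C$, and the classification can then be
read from the diagram. One entry of their list is corrected:
$SU(n,n)/Sp(n;\R)$ takes the place of $SL(2n;\R)/Sp(n;\R)$.
\end{abstract}

\section{Introduction}\label{sec1}

Let $G$ be a connected real Lie group with simple Lie algebra $\g$, and let $b$
be a nondegenerate invariant symmetric bilinear form on $\g$. Let $H$ be a closed
subgroup, $\dim H<\dim G$, such that $b$ is nondegenerate on $\h$ and $\h$ is
reductive in $\g$, that is, acts completely reducibly on $\g$. The restriction
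of $b$ to $\m=\h^\perp$ defines the {\em normal} pseudo--riemannian metric on
$M=G/H$. Each $\xi\in\g$ generates a Killing vector field $\xi^M$, which has
{\em constant length} if its inner product with itself is a constant function on
$M$. One calls $\xi$ {\em elliptic} if $\ad(\xi)$ is semisimple with pure
imaginary eigenvalues. The problem is to decide when some nonzero elliptic $\xi$
has constant length.
\smallskip

For compact $G$ this was solved by Xu and Wolf \cite{XW}, who computed in each
Cartan type. The general solution is the main result of Wolf, Podest\`a and Xu
\cite[Theorem 6.1]{WPX}. They pass to compact real forms, deduce from a theorem
of Gori and Podest\`a \cite{GP} that the compact form of $H$ is transitive on a
flag manifold, and then quote Onishchik's list \cite{O} of such actions, which
was obtained by topological methods. Complex groups $G$ require a further case
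by case argument.
\smallskip

The proof given here uses none of these results. It needs only the root theory of
complex semisimple Lie algebras and the list of real forms in types $B$, $C$ and
$G_2$. Its main point is that one identity, (\ref{key}) below, forces every root
of $\g_\C$ to restrict to a root of $\h_\C$, and forces the roots that do not
vanish on $\xi$ to have distinct restrictions.
\smallskip

Several ingredients have earlier sources. Holomorphic continuation of the length
function is from \cite{WPX}, and the use of reflections on the Weyl group orbit
of $\xi$ is from \cite{XW}. Lemma \ref{twice} is a form of Nikonorov's identities
\cite[Lemma 2]{N}, and the first step of Section \ref{sec6} parallels
\cite[Theorem 2]{N}. Folding is classical; for a version that includes the
passage from $B_3$ to $G_2$, see Knop and Schalke \cite{KS}. What we add is the
direct route from constant length to a folding.
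\smallskip

Section \ref{sec2} contains the differentiation and the three basic examples.
Sections \ref{sec3} and \ref{sec4} show that over $\C$ there are no others.
Section \ref{sec5} treats real groups with $\g_\C$ simple, and Section \ref{sec6}
treats complex groups. The classification is assembled in Theorem \ref{main}. It
differs from the statement in \cite{WPX} in one entry, for the reason given in
Remark \ref{correction}.
\smallskip

Extend $b$ bilinearly to $\g_\C$, let $P:\g_\C\to\h_\C$ be the orthogonal
projection, and put
$$
f(x)=b(Px,x).
$$

\begin{lemma}\label{length}
The field $\xi^M$ has constant length if and only if $f$ is constant on the
complex adjoint orbit $\Int(\g_\C)\xi$.
\end{lemma}

\begin{proof}
The square length of $\xi^M$ at $g^{-1}H$ is $b(\xi,\xi)-f(\Ad(g)\xi)$. The
function $a\mapsto f(a\xi)$ is holomorphic on the connected group $\Int(\g_\C)$,
so it is constant if it is constant on the real form $\Ad(G)$.
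\end{proof}

In particular the question depends only on the Lie algebras and not on the
choice of groups.

\section{The Complex Orbit}\label{sec2}

Through the end of Section \ref{sec4}, $\g_\C$ is a complex simple Lie algebra.
Rescaling $b$ does not change $P$, so we take $b=(\cdot\,,\cdot)$ to be the
Killing form. Call $(\g_\C,\h_\C,\eta)$ an {\em admissible triple} if
\begin{itemize}
\item $\h_\C$ is a nonzero proper subalgebra, reductive in $\g_\C$, on which $b$
is nondegenerate,
\item $\eta\ne0$, and $\ad(\eta)$ is semisimple with real eigenvalues, and
\item $f$ is constant on $\O=\Int(\g_\C)\eta$.
\end{itemize}
In the application $\eta=i\xi$. Two triples are {\em equivalent} if an
isomorphism of the pairs $(\g_\C,\h_\C)$ carries one orbit to a nonzero real
multiple of the other.

\begin{lemma}\label{twice}
For an admissible triple, $[x,Pv]=[Px,v]$ whenever $x\in\O$ and $v\in[\g_\C,x]$.
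\end{lemma}

\begin{proof}
The tangent space to $\O$ at $x$ is $[\g_\C,x]$. The derivative of $f$ in the
direction $[y,x]$ is $2(Px,[y,x])=2(y,[x,Px])$. Hence $[x,Px]=0$ on $\O$.
Differentiate this equation in the direction $v$.
\end{proof}

\begin{proposition}\label{examples}
The following triples are admissible.
\smallskip

\noindent{\rm 1.} $\sl(2n;\C)\supset\sp(n;\C)$, $n\geq2$, with
$\eta=\diag\{2n-1,-1,\dots,-1\}$.
\smallskip

\noindent{\rm 2.} $\so(2n;\C)\supset\so(2n-1;\C)$, $n\geq3$, with $\eta^2=I$.
\smallskip

\noindent{\rm 3.} $\so(7;\C)\supset\g_{2,\C}$, with $\eta$ semisimple of
eigenvalues $1,-1,0,0,0,0,0$.
\end{proposition}

\begin{proof}
We check that the $\m_\C$--component of $x\in\O$ has constant square length.

1. That component is $\frac12(x+x^*)$, where $x^*$ is the adjoint for the
symplectic form. So it suffices that $\tr(x^*x)$ be constant. Now $x=2n\pi-I$ with
$\pi$ an idempotent of rank one, and $\pi^*\pi=0$ because lines are isotropic.
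Thus $\tr(x^*x)=-2n$.

2. Here $\h_\C$ annihilates a unit vector $v$. By Schur's Lemma, $x\mapsto xv$ is
a similarity of $\m_\C$ onto $v^\perp$. For $x\in\O$ we have
$\langle xv,xv\rangle=-\langle x^2v,v\rangle=-1$.

3. Write $\so(7;\C)=\Lambda^2\C^7$. The $G_2$--invariant cross product
$u\wedge v\mapsto u\times v$ kills $\h_\C$, and by Schur's Lemma it is a
similarity of $\m_\C$ onto $\C^7$. Each $x\in\O$ has the form $u\wedge v$, and
$\langle u\times v,u\times v\rangle=\langle u,u\rangle\langle v,v\rangle-\langle u,v\rangle^2$
is a fixed multiple of $(x,x)$.
\end{proof}

\section{Restriction of Roots}\label{sec3}

Fix an admissible triple and a Cartan subalgebra $\s$ of $\h_\C$. As $\h_\C$ is
reductive in $\g_\C$, we can extend $\s$ to a Cartan subalgebra $\t$ of $\g_\C$.
The form $b$ is nondegenerate on $\t$ and on $\s$, and identifies each with its
dual. Let $\Phi\subset\t$ and $\Psi\subset\s$ be the root systems of $\g_\C$ and
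$\h_\C$, with root vectors $e_\alpha$ and $E_\gamma$. Let $W$ be the Weyl group of
$\Phi$ and $\t_\R$ the real span of $\Phi$, on which $b$ is positive definite.
The coroots of $\h_\C$ have integer eigenvalues on $\g_\C$, so
$\Psi\subset\t_\R$. After conjugating $\eta$ we also have $\eta\in\t_\R$.
\smallskip

Since $P$ commutes with $\ad(\s)$, it preserves $\s$--weights. Thus $P\t=\s$, and
$\bar\alpha:=P\alpha$ is the restriction of $\alpha\in\Phi$ to $\s$. If
$\bar\alpha\in\Psi$, then $Pe_\alpha$ is a multiple of $E_{\bar\alpha}$. If
$\bar\alpha\notin\Psi$, then $Pe_\alpha=0$; in the case $\bar\alpha=0$ this is
because $Pe_\alpha$ lies in $\s$ and is orthogonal to $\s$. Every $\gamma\in\Psi$
is the restriction of a root, and we write
$$
E_\gamma=\sum\nolimits_{\bar\alpha=\gamma}c_\alpha e_\alpha .
$$

Let $\alpha\in\Phi$. Lemma \ref{twice} with $v=e_\alpha$ gives
\begin{equation}\label{key}
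[x,Pe_\alpha]=(\bar\alpha,x)\,e_\alpha\quad\text{ for all }x\in W\eta
\text{ with }\alpha(x)\ne0.
\end{equation}
There is such an $x$, because $W\eta$ spans $\t$, and its reflection $s_\alpha x$
is another. Their difference is a nonzero multiple of $\alpha$, and (\ref{key}) is
linear in $x$. Therefore
\begin{equation}\label{key2}
[\alpha,Pe_\alpha]=(\bar\alpha,\bar\alpha)\,e_\alpha .
\end{equation}

\begin{proposition}\label{restrict}
The algebra $\h_\C$ is semisimple, and for every $\alpha\in\Phi$:
\smallskip

\noindent{\rm (a)} $\bar\alpha\in\Psi$ and $c_\alpha\ne0$;
\smallskip

\noindent{\rm (b)} if $\beta\ne\alpha$ is a root with $\bar\beta=\bar\alpha$, then
$(\alpha,\beta)=0$, and $\alpha(x)\beta(x)=0$ for all $x\in W\eta$.
\end{proposition}

\begin{proof}
Suppose first that $\bar\alpha\in\Psi$. Then $(\bar\alpha,\bar\alpha)>0$, so by
(\ref{key2}) the $e_\alpha$--component of $Pe_\alpha$ is nonzero. Hence
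$Pe_\alpha$ is a nonzero multiple of $E_{\bar\alpha}$, and $c_\alpha\ne0$. For
$\beta$ as in (b) we likewise have $c_\beta\ne0$, so $Pe_\alpha$ has a nonzero
$e_\beta$--component. The $e_\beta$--components of (\ref{key2}) and (\ref{key})
now give the two assertions of (b).
\smallskip

It remains to see that $\h_\C$ is semisimple and that $\bar\alpha\in\Psi$ always
holds. The space $\s$ is the orthogonal sum of the span of $\Psi$ and the center
$\z$ of $\h_\C$. Split $\bar\alpha=\alpha'+\alpha''$ accordingly; then
$\alpha'\in\t_\R$. If $\bar\alpha\in\Psi$, then $\alpha''=0$. Otherwise
$Pe_\alpha=0$, and (\ref{key2}) says
$$
(\alpha'',\alpha'')=-(\alpha',\alpha')\leq0 .
$$
On the other hand $(z,z)=\sum_{\alpha\in\Phi}\alpha(z)^2$ for $z\in\t$, and
summing over an orthonormal basis of $\z$ gives
$\sum_{\alpha\in\Phi}(\alpha'',\alpha'')=\dim\z$. We conclude that $\z=0$, so
$\Psi\neq\emptyset$, and that each $\bar\alpha$ is in $\Psi\cup\{0\}$.
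\smallskip

If some root restricted to $0$, the irreducibility of $\Phi$ would give roots
with $\bar\alpha=0$, $\bar\beta\in\Psi$ and $(\alpha,\beta)<0$. Then $\alpha+\beta$
is a root with the same restriction as $\beta$, so $(\alpha+\beta,\beta)=0$ by the
first paragraph. Thus $s_\beta\alpha=\alpha+2\beta$ is a root, and
$2\bar\beta\in\Psi$. That is impossible, since $\Psi$ is reduced.
\end{proof}

\section{Folding the Diagram}\label{sec4}

Choose $y\in\s\cap\t_\R$ on which no element of $\Psi$ vanishes. By Proposition
\ref{restrict}(a) no element of $\Phi$ vanishes on $y$ either. So $y$ orders both
root systems, and $\alpha>0$ exactly when $\bar\alpha>0$. We write $\alpha^\vee$
and $\gamma^\vee$ for coroots.

\begin{lemma}\label{simple}
A root $\alpha$ is simple if and only if $\bar\alpha$ is simple. For
$\gamma\in\Psi$ we have $\gamma^\vee=\sum_{\bar\alpha=\gamma}\alpha^\vee$.
\end{lemma}

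\begin{proof}
If $\alpha$ is a sum of two positive roots, so is $\bar\alpha$. If $\bar\alpha$ is
a sum of two positive roots, then $E_{\bar\alpha}$ is a bracket of two positive
root vectors of $\h_\C$. It therefore involves no simple root vector of $\g_\C$,
and since $c_\alpha\ne0$, the root $\alpha$ is not simple.

Next, $\gamma^\vee$ lies in $\t$ and is a multiple of $[E_\gamma,E_{-\gamma}]$, so
it is a linear combination of the $\alpha^\vee$ with $\bar\alpha=\gamma$. These
$\alpha$ are mutually orthogonal and take the value $2$ on $\gamma^\vee$. Hence
every coefficient is $1$.
\end{proof}

Thus restriction maps the nodes of the Dynkin diagram $\Gamma$ of $\g_\C$ onto
the nodes of the diagram $\bar\Gamma$ of $\h_\C$, and the Cartan integers are
related by
\begin{equation}\label{cartan}
\bar\beta(\gamma^\vee)=\sum\nolimits_{\bar\alpha=\gamma}\beta(\alpha^\vee).
\end{equation}
Choose the $E_{\pm\gamma}$, $\gamma$ simple, to be Chevalley generators of $\h_\C$,
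and scale the $e_{\pm\alpha}$, $\alpha$ simple, so that $c_{\pm\alpha}=1$. By Lemma
\ref{simple} the $e_{\pm\alpha}$ are then Chevalley generators of $\g_\C$, and
\begin{equation}\label{gens}
\h_\C\text{ is generated by the sums }
E_{\pm\gamma}=\sum\nolimits_{\bar\alpha=\gamma}e_{\pm\alpha},\quad \gamma\text{ simple}.
\end{equation}
So $\Gamma$ and its partition into fibres determine the pair $(\g_\C,\h_\C)$ up to
isomorphism. As $\h_\C\ne\g_\C$, some fibre has more than one node.

\begin{theorem}\label{complex}
Every admissible triple is equivalent to one of those in Proposition
{\rm\ref{examples}}.
\end{theorem}

\begin{proof}
{\em The diagram.} No two nodes of a fibre are adjacent, and by (\ref{cartan})
adjacent nodes of $\Gamma$ have adjacent images. In particular $\bar\Gamma$ is
connected. If $\delta(\gamma^\vee)=-1$ in $\bar\Gamma$, then (\ref{cartan}) says
that each node $\beta$ over $\delta$ has exactly one neighbor $\alpha$ over
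$\gamma$, and that $\beta(\alpha^\vee)=-1$. Over a simple bond, then, $\Gamma$
consists of simple bonds that match the two fibres. Since $\bar\Gamma$ is a tree,
the part of $\Gamma$ over any connected simply laced subdiagram is a disjoint
union of copies of that subdiagram.
\smallskip

But $\Gamma$ is connected and has more nodes than $\bar\Gamma$, so $\bar\Gamma$ is
not simply laced. It therefore consists of a chain of long roots and a chain of
short roots, joined at a long root $\gamma$ and a short root $\delta$ with
$\delta(\gamma^\vee)=-1$ and $\gamma(\delta^\vee)=-k$, where $k=2$ or $3$. Each
copy of the short chain in $\Gamma$ is attached to just one copy of the long
chain. By connectedness there is only one copy of the long chain, and so there are
$d\geq2$ copies of the short chain. If $\alpha$ is the node over $\gamma$ and
$\beta_1,\dots,\beta_d$ are the nodes over $\delta$, then
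$$
\beta_j(\alpha^\vee)=-1\quad\text{ and }\quad
\alpha(\beta_1^\vee)+\dots+\alpha(\beta_d^\vee)=-k .
$$
Hence either $d=k$ and all bonds of $\Gamma$ are simple, or $d=2$, $k=3$ and one
bond is double. The possibilities are
$$
\begin{array}{c|ccccc}
\bar\Gamma & C_n\ (n\geq2) & B_{n-1}\ (n\geq4) & F_4 & G_2 & G_2\\ \hline
\Gamma & A_{2n-1} & D_n & E_6 & D_4 & B_3\\
d & 2&2&2&3&2
\end{array}
$$

{\em The element $\eta$.} Using $W$, make $\eta$ dominant. Call the free ends of
the $d$ short chains {\em tips}, and let $\sigma$ be the sum of all simple roots
of $\Phi$. For each tip $\nu$ the difference $\sigma-\nu$ is a root, being the sum
of the nodes of a connected subdiagram. These $d$ roots have the same
restriction, so by Proposition \ref{restrict}(b) at least $d-1$ of them vanish on
$\eta$. However, $\sigma-\nu$ vanishes on $\eta$ only if $\nu$ is the one simple
root that does not. Consequently $d=2$, and $\eta$ is a positive multiple of the
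fundamental coweight of a tip.
\smallskip

Number the simple roots as in Bourbaki. In $E_6$, where
$\bar\alpha_1=\bar\alpha_6$ and $\bar\alpha_3=\bar\alpha_5$, the roots
$\sigma+\alpha_3+\alpha_4$ and $\sigma+\alpha_4+\alpha_5$ have the same restriction
and are both positive on $\eta$. So $E_6$ does not occur. In $B_3$, where
$\bar\alpha_1=\bar\alpha_3$, the roots $\sigma$ and $\alpha_2+2\alpha_3$ have the
same restriction and both involve $\alpha_3$. So there the tip must be
$\alpha_1$. In $A_{2n-1}$ and $D_n$ the two tips are exchanged by a diagram
automorphism, which preserves $\h_\C$ by (\ref{gens}).
\smallskip

We have shown that $\g_\C$ is of type $A_{2n-1}$, $D_n$ or $B_3$, and that in each
type there is at most one admissible triple up to equivalence. Proposition
\ref{examples} supplies one.
\end{proof}

\begin{remark}{\rm
If a connected subgroup of a compact simple group is transitive on an adjoint
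orbit, then the function $f$ for that subgroup is constant on the orbit. So
Theorem \ref{complex} also reproves the list of Onishchik used in \cite{WPX}.}
\hfill$\diamondsuit$
\end{remark}

\section{The Case $\g_\C$ Simple}\label{sec5}

We return to the real pair $(\g,\h)$ of Section \ref{sec1}. Below, $\g_2$ and
$\g_{2,\R}$ are the compact and split forms of $\g_{2,\C}$.

\begin{theorem}\label{real}
Let $\g_\C$ be simple and $\h\ne0$. Some nonzero elliptic $\xi\in\g$ has constant
length on $M$ if and only if $(\g,\h)$ is isomorphic to one of
\begin{gather*}
(\su(2p,2q),\sp(p,q)),\qquad(\su(n,n),\sp(n;\R)),\qquad
(\so(2p,2q),\so(2p-1,2q)),\\
(\so(7),\g_2),\qquad(\so(3,4),\g_{2,\R}).
\end{gather*}
\end{theorem}

\begin{proof}
By Lemma \ref{length}, such a $\xi$ has constant length exactly when
$(\g_\C,\h_\C,i\xi)$ is admissible. By Theorem \ref{complex} we need only find the
real forms of the three pairs in Proposition \ref{examples}, and decide which of
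them contain a nonzero real multiple of $i\eta$, for an $\eta$ of the kind
described there.
\smallskip

All automorphisms of $\h_\C$ are inner, so we may conjugate $\h$ to a standard
real form of $\h_\C$. Two conjugations of $\g_\C$ that agree on $\h_\C$ differ by
an automorphism that fixes $\h_\C$ pointwise. Such an automorphism fixes the
regular element $y$, so it preserves $\t$ and the set of simple roots. It also
fixes the sums (\ref{gens}), so it permutes the generators $e_{\pm\alpha}$ within
each fibre, by a symmetry of $\Gamma$. Hence a real form of $\h_\C$ extends to
$\g_\C$ in at most two ways in types $A$ and $D$, and in at most one way in type
$B_3$. The standard inclusions account for all of them:
$$
\begin{array}{c|cccc}
\h & \sp(p,q) & \sp(n;\R) & \so(r,s) & \g_2\,;\ \ \g_{2,\R}\\ \hline
\g & \su(2p,2q),\ \sl(n;\H) & \su(n,n),\ \sl(2n;\R) & \so(r+1,s),\ \so(r,s+1)
& \so(7)\,;\ \ \so(3,4)
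\end{array}
$$

In type $A$, the unitary algebras contain $i\,\diag\{2n-1,-1,\dots,-1\}$. The
algebras $\sl(2n;\R)$ and $\sl(n;\H)$ contain no element with a nonzero real
multiple of this spectrum, because $n\geq2$ and the spectra of their elements are
invariant under complex conjugation. In type $D$ we need an orthogonal complex
structure, and one exists exactly when both indices of the signature are even. In
type $B_3$ an infinitesimal rotation of a definite $2$--plane serves for both real
forms.
\end{proof}

\section{The Case $\g$ Complex}\label{sec6}

If $\g_\C$ is not simple, then $\g$ is a complex simple Lie algebra viewed as a
real one. In that case $\g_\C=\g'\oplus\g''$, where the two simple ideals are
$b$--orthogonal and are exchanged by conjugation over $\g$. The projection
$x\mapsto x'$ identifies $\g$ with $\g'$.

\begin{theorem}\label{cx}
Let $\g$ be complex and $\h\ne0$. Some nonzero elliptic $\xi\in\g$ has constant
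length on $M$ if and only if $(\g,\h)$ is isomorphic to one of the three complex
pairs of Proposition {\rm\ref{examples}}.
\end{theorem}

\begin{proof}
The complex orbit of $\xi$ is a product $\O'\times\O''$ of two nonzero orbits.
Suppose that $f(u+v)=f(u)+f(v)+2b(Pu,v)$ is constant for $u\in\O'$ and $v\in\O''$.
Then
$$
b(P(u_1-u_2),v_1-v_2)=0\quad\text{ for }u_1,u_2\in\O'\text{ and }v_1,v_2\in\O''.
$$
The differences $u_1-u_2$ span a nonzero ideal, hence all of $\g'$, and similarly
for $\g''$. So $b(P\g',\g'')=0$, and $P$ preserves both ideals. Thus
$\h_\C=\h'\oplus\h''$ with $\h'\subset\g'$ and $\h''\subset\g''$, and the
projection identifies $(\g,\h)$ with the complex pair $(\g',\h')$. Since $f$ is
constant on $\O'$, the triple $(\g',\h',i\xi')$ is admissible, and Theorem
\ref{complex} applies.

Conversely, if $\h$ is a complex subalgebra, then $f(x)=2\,{\rm Re}\,f(x')$ for
$x\in\g$. So for the three pairs, the element $\xi$ with $\xi'=i\eta$ is elliptic
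and has constant length.
\end{proof}

\section{Summary}\label{sec7}

If $\h=0$, then $f=0$ and every $\xi$ has constant length. Nonzero elliptic
elements exist, for instance in the subalgebra fixed by a Cartan involution.
Together with Theorems \ref{real} and \ref{cx}, this proves the classification.

\begin{theorem}\label{main}
Let $M=G/H$ be a pseudo--riemannian normal homogeneous space with $G$ simple, as
in Section {\rm\ref{sec1}}. Some nonzero elliptic $\xi\in\g$ induces a Killing
vector field of constant length on $M$ if and only if $(G,H)$ is locally
isomorphic to a pair in the following list, where $p+q=n$.
\smallskip

\noindent{\rm 1.} $(SU(2p,2q),Sp(p,q))$, $(SU(n,n),Sp(n;\R))$ or
$(SL(2n;\C),Sp(n;\C))$, with $n\geq2$.
\smallskip

\noindent{\rm 2.} $(SO(2p,2q),SO(2p-1,2q))$ or $(SO(2n;\C),SO(2n-1;\C))$, with
$p\geq1$ and $n\geq3$.
\smallskip

\noindent{\rm 3.} $(Spin(7),G_2)$, $(Spin(3,4),(G_2)_\R)$ or
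$(Spin(7;\C),(G_2)_\C)$.
\smallskip

\noindent{\rm 4.} $(G,\{1\})$.
\end{theorem}

\begin{remark}\label{correction}{\rm
Item 1 of \cite[Theorem 6.1]{WPX} has $(SL(2n;\R),Sp(n;\R))$ in place of
$(SU(n,n),Sp(n;\R))$. The space $SL(2n;\R)/Sp(n;\R)$ does carry a Killing field of
constant length, given by $\diag\{2n-1,-1,\dots,-1\}$, but that element is not
elliptic. The correction can be checked for $n=2$, where item 1 coincides with the
case $n=3$ of item 2. The two pairs then become $(SO(3,3),SO(3,2))$ and
$(SO(4,2),SO(3,2))$, and item 2 of \cite[Theorem 6.1]{WPX} excludes the first and
includes the second.}
\hfill$\diamondsuit$
\end{remark}

The open orbit criterion \cite[Corollary 6.2]{WPX} also follows, without
inspection of the list. The hypothesis $\h\neq0$ is necessary in it, since a proper
closed subgroup of $G$ has no open orbit on $G$.

\begin{corollary}
Let $\h\ne0$, let $\xi\in\g$ be nonzero and elliptic, and let $L$ be its
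centralizer in $G$. Then $\xi^M$ has constant length if and only if $L$ has an open
orbit on $G/H$, or equivalently $H$ has an open orbit on $G/L$.
\end{corollary}

\begin{proof}
Both orbit conditions say that $\h+\Ad(g)\mathfrak{l}=\g$ for some $g\in G$. They
imply constant length, because the square length of $\xi^M$ is real analytic and
$L$--invariant.

Conversely, consider an admissible triple, with $\eta\in\t_\R$ and centralizer
$\mathfrak{c}$ of $\eta$. If $\alpha(\eta)\ne0$, then Proposition \ref{restrict} gives
$E_{\bar\alpha}\equiv c_\alpha e_\alpha$ modulo $\mathfrak{c}$, with $c_\alpha\ne0$. Hence
$\h_\C+\mathfrak{c}=\g_\C$. When $\g$ is complex this is the assertion, applied to
$(\g',\h',i\xi')$. When $\g_\C$ is simple it shows that
$\h_\C+a\,\mathfrak{l}_\C=\g_\C$ for all $a$ outside a proper complex analytic subset of
$\Int(\g_\C)$, and such a subset cannot contain the real form $\Ad(G)$.
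\end{proof}

\begin{thebibliography}{WPX}

\bibitem[GP]{GP} A. Gori and F. Podest\`a, A note on the moment map on compact
K\"ahler manifolds, Ann. Global Anal. Geom. {\bf 26} (2004), 315--318.

\bibitem[KS]{KS} F. Knop and B. Schalke, The dual group of a spherical variety,
arXiv:1702.08264.

\bibitem[N]{N} Yu. G. Nikonorov, Spectral properties of Killing vector fields of
constant length, arXiv:1902.02500.

\bibitem[O]{O} A. L. Onishchik, Inclusion relations among transitive compact
transformation groups, Trudy Moskov. Mat. Ob\v s\v c. {\bf 11} (1962), 199--242.

\bibitem[WPX]{WPX} J. A. Wolf, F. Podest\`a and M. Xu, Toward a classification of
Killing vector fields of constant length on pseudo--Riemannian normal homogeneous
spaces, J. Differential Geom. {\bf 105} (2017), 519--532. Statements are quoted
from arXiv:1503.08267.

\bibitem[XW]{XW} M. Xu and J. A. Wolf, Killing vector fields of constant length on
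Riemannian normal homogeneous spaces, Transform. Groups {\bf 21} (2016), 871--902.

\end{thebibliography}
\end{document}
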